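# Alias-Free LISA Likelihoods from O(log 1/ε) Waveform Samples

Claude

*Autonomous unpublished manuscript*

## Abstract

Early inspirals observed by the Laser Interferometer Space Antenna (LISA) can occupy $10^8$–$10^9$ time samples. Linley showed empirically that, for simulated data, a weighted subset of $10^3$–$10^4$ samples reproduces their posteriors. That scheme has no error bound, no rule for choosing the number of samples, and no application to real data. We construct a downsampled inner product that has all three. It uses the waveform and its time derivative at $m$ fixed times, and it accepts arbitrary data, gaps and any known noise covariance.

We prove that the resulting log-likelihood never exceeds the true one, however many cycles a template is from the reference waveform, so it cannot create aliased modes. It is accurate to $\varepsilon$ in a prescribed neighbourhood of the reference with $m=O(\log 1/\varepsilon)$, independently of the data length, signal-to-noise ratio and prior width. We deduce bounds on the joint posterior and the evidence. We also show that this order of $m$ is optimal among all deterministic model-independent algorithms.

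## 1 Introduction

The cost of parameter estimation for long inspirals is dominated by waveform evaluation. Linley [1] reduces it by retaining a random subset of whitened samples and reweighting them to match the Fisher matrix. In the tests of Ref. [1], 362 retained samples were enough, each requiring 15 waveform evaluations for whitening. Three problems are left open there. The scheme alters the noise model, which confines it to simulations. The required number of samples can be found only by comparing many posteriors. Finally, accuracy is not guaranteed, and extra modes appear when too few samples are kept.

Several other accelerations are in use. Heterodyning, or relative binning, interpolates the ratio of a template to a reference waveform [2, 3]. It was recently extended to time-domain data with a dense covariance [4]. Reduced order quadrature builds a basis from a training set [5] and also has a recent time-domain form [6]. A 201-point Clenshaw–Curtis rule has been used for noiseless LISA inspirals [7]. These methods often perform very well, but their accuracy over the prior is established by numerical validation.

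Rigorous results come from the theory of coresets, which are small weighted subsets of the data. Campbell [8] obtains bounded Kullback–Leibler (KL) error with a number of points polylogarithmic in the data length $N$, under an alignment hypothesis. For a sine-fitting cost, Maalouf et al. [9] obtain relative error $\varepsilon$ with $\varepsilon^{-2}\,\mathrm{polylog}\,N$ points. We know of no earlier prior-wide guarantee for chirps with a sample count independent of $N$.

The obstacle is aliasing. A template many cycles from the reference can agree with it at every retained time. We remove this possibility by sampling the derivative as well. The waveform ratio obeys a first-order differential equation whose coefficient is smooth even when the ratio oscillates rapidly. The residual of a polynomial fit in this equation can therefore be measured on a few nodes, and it bounds the error of the fit everywhere.

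We take the waveform ratio and the precomputed data summaries from heterodyning [2–4]. Working with a non-oscillatory differential equation goes back to Levin [10], and residual error bounds are standard for reduced models [11]. Our contributions are a sampling inequality valid at every frequency offset (Lemma 2), the inner product built from it (Theorem 3), and the resulting posterior and optimality statements (Corollary 4, Theorems 5 and 6). All results are analytical; we report no numerical experiments.

Section 2 sets out the framework, and Section 3 defines the likelihood. Section 4 treats posterior accuracy and the optimal number of samples. Section 5 discusses cost and limitations. Longer derivations are in the appendices.

## 2 Preliminaries

### 2.1 Slowly evolving waveforms

Map the observation interval smoothly onto $x\in[-1,1]$ and write $x=\cos s$ with $s\in[0,\pi]$. A prime denotes $d/dx$ and a dot denotes $d/ds$. Data sample $i$ lies at $x_i=\cos s_i$. Channels may be stacked in one vector, and gaps are left out. We use the norms

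$$
\|f\|^2=\frac1\pi\int_0^\pi|f|^2\,ds,\qquad \|f\|_*=\|f\|_\infty+\|\dot f\| .
$$

Let $H(x;\theta)$ be the complex waveform and fix a reference $\theta_0$, with samples $H_i$. In terms of the ratio $u=H(\theta)/H(\theta_0)=e^\chi$, a template is

$$
h(\theta)=Tu,\qquad (Tf)_i=\operatorname{Re}\,[H_i f(x_i)] .
$$

Let $\mathcal E_R$ be the open ellipse with foci $\pm1$ whose semi-axes sum to $R>1$.

**Definition.** A waveform family is *slowly evolving*, with constants $(R,\kappa,\Lambda)$, if every $\chi$ is holomorphic in $\mathcal E_R$ and

$$
\sup_{\mathcal E_R}|\chi'|\le\kappa\|\dot\chi\|,\qquad \max_{[-1,1]}|u|\le\Lambda\min_{[-1,1]}|u| . \tag{1}
$$

This restricts the shape of the dephasing $\operatorname{Im}\chi$ but not its size.

If $|f|\le M$ in $\mathcal E_R$, its Chebyshev series truncated at degree $K-1$ has uniform error at most $2MR^{1-K}/(R-1)$ on $[-1,1]$ [12, Theorem 8.2]. Applying this to $\chi'$ gives a sine polynomial $g(s)$ of degree at most $K$ with

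$$
\|\dot\chi-g\|_\infty\le\xi\|\dot\chi\|,\qquad \xi=\xi_K:=\frac{2\kappa R^{1-K}}{R-1}. \tag{2}
$$

If $\chi$ is a polynomial of degree at most $K$, the inequality holds with $\xi=0$.

**Proposition 1.** *Suppose that $\ln H(x;\theta)=\sum_a c_a(\theta)f_a(x,\zeta(\theta))$ is a finite sum. Here the $c_a$ are arbitrary complex numbers, $\zeta$ ranges over a compact set $S$, and each $f_a$ is holomorphic near $\overline{\mathcal E}_R\times S$. Then the first inequality of (1) holds for all pairs $\theta,\theta_0$, with $\kappa$ depending only on the $f_a$, $S$ and $R$.*

This follows from the theory of Bernstein inequalities for analytic families [13]; Appendix B gives the derivation.

For an inspiral, take $x$ affine in time. The time to coalescence is then proportional to $1-\zeta x$, and we require $0\le\zeta\le\zeta_{\max}<1$. Post-Newtonian phase terms have the form $(1-\zeta x)^\alpha\ln^p(1-\zeta x)$, so the proposition applies whenever $(R+R^{-1})/2<1/\zeta_{\max}$. It also covers extra power laws with exponents in a compact range, and the first-order Doppler phase over a bounded number of orbits. The Newtonian amplitude satisfies (1) with $\Lambda^4=(1+\zeta_{\max})/(1-\zeta_{\max})$. None of these constants depends on the number of cycles.

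### 2.2 Bayesian inference

Let $Q$ be the inverse noise covariance, $\langle a|b\rangle=a^{\mathrm T}Qb$ and $|a|_Q^2=\langle a|a\rangle$. The reference $h_0=T1$ has signal-to-noise ratio (SNR) $\rho=|h_0|_Q$. For data $d$, put $r_0=d-h_0$. Normalised to vanish at $\theta_0$, the log-likelihood is $\ell(\theta)=L(u)$, where

$$
L(f)=\langle r_0|T(f-1)\rangle-\tfrac12|T(f-1)|_Q^2 .
$$

A prior $\Pi$ gives the evidence $Z=\int e^\ell\,d\Pi$ and the posterior $p=e^\ell\,\Pi/Z$.

Two numbers measure the sensitivity of $L$ to waveform errors:

$$
\sigma^2=\|Q\|_{\rm op}\sum_i|H_i|^2,\qquad \nu=\max\{|Y(0)|,\ \pi\|Y\|\},\qquad Y(s)=\sum_{i:\,s_i\ge s}H_i(Qr_0)_i .
$$

Writing $f(s_i)=f(0)+\int_0^{s_i}\dot f\,ds$ gives $\langle r_0|Tf\rangle=\operatorname{Re}\,[f(0)Y(0)+\int_0^\pi\dot fY\,ds]$. Hence

$$
|Tf|_Q\le\sigma\|f\|_\infty,\qquad |\langle r_0|Tf\rangle|\le\nu\|f\|_* . \tag{3}
$$

We have $\sigma\ge\rho$, with $\sigma\approx\sqrt2\rho$ in white noise.

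If $r_0$ is pure noise, then $Qr_0$ has covariance $Q$, so $\mathbb E|Y(s)|^2\le\sigma^2$ for each $s$. It follows that

$$
\mathbb E\,\nu^2\le(1+\pi^2)\sigma^2,\qquad \Pr\big(\nu>4\sigma/\sqrt\delta\big)\le\delta . \tag{4}
$$

A residual signal $\Delta h$ in $r_0$ adds at most $\pi\sigma|\Delta h|_Q$ to $\nu$. Thus $\nu/\sigma$ does not grow with $N$. We write $\tau$ for any upper bound on $\nu/\sigma$.

## 3 Defining a new likelihood function

### 3.1 Sample selection

Choose $n,K\ge1$ and set $m=n+K+1$. We evaluate $u$ and $\dot u$ at the Chebyshev nodes $\hat s_j=(2j-1)\pi/2m$, $j=1,\dots,m$. This requires the amplitude and phase of the template, and their first derivatives. Define

$$
\|f\|_m^2=\frac1m\sum_{j=1}^m|f(\hat s_j)|^2 .
$$

Let $P$ be the least-squares fit to $u$ in this norm by a polynomial in $x$ of degree at most $n$, and let $e=u-P$.

### 3.2 Residuals and metrics

Define the *defect* $G\ge0$ of a template by

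$$
G^2=900\,n^2\Lambda^4\Big(\|\dot e\|_m^2+36\,n^2\Lambda^2m\,\|e\|_m^2+9\,\xi^2\Lambda^2\|\dot u\|_m^2\Big). \tag{5}
$$

This is a positive semidefinite quadratic form in the retained samples.

**Lemma 2.** *Let $u=e^\chi$ satisfy the amplitude bound in (1) and the inequality in (2), with $\xi\le1/16$. Then $\|u-P\|_*\le G$.*

The proof is in Appendix A. No bound on $\|\dot\chi\|$ is assumed, so the lemma holds even when billions of cycles pass between adjacent nodes.

### 3.3 The downsampled likelihood

Fix $0<\varepsilon\le1$ and a radius $\mu\ge1$. Put

$$
y=|T(P-1)|_Q,\qquad \eta=\frac{\varepsilon}{16\mu^2},\qquad \lambda=\sigma^2\Big(1+\frac1\eta+\frac{2\tau^2}{\varepsilon}\Big),
$$

and define

$$
\ell_{\rm s}=L(P)-\frac\varepsilon4-\frac\eta2\,y^2-\frac\lambda2\,G^2 . \tag{6}
$$

The first term is a heterodyned likelihood, and the others pay for its possible error.

Collect the real and imaginary parts of the samples in $z\in\mathbb R^{4m}$. The quadratic part of (6) is $-\tfrac12[(1+\eta)y^2+\lambda G^2]$, and the linear part vanishes on its null space. Completing the square gives

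$$
\ell_{\rm s}=\text{const}-\tfrac12(z-d_{\rm s})^{\mathrm T}\,\Gamma\,(z-d_{\rm s}),\qquad \Gamma\succeq0 .
$$

As in Ref. [1], this is a modified inner product on retained samples. Here $d_{\rm s}$ is a compression of all the data, so the noise model is unchanged.

We measure accuracy on the *bulk*

$$
\mathcal B(\beta,\mu)=\{\theta:\ \|\dot\chi\|\le\beta,\ \ \sigma\|u-1\|_*\le\mu\}.
$$

Section 4.2 shows that this set captures the posterior of a sufficiently loud injection.

**Theorem 3.** *Suppose every template satisfies the hypotheses of Lemma 2. For any data and any noise covariance:*

1. *$\ell_{\rm s}(\theta)\le\ell(\theta)$ for every $\theta$.*
2. *$\ell(\theta)-\ell_{\rm s}(\theta)\le\varepsilon$ whenever $|h(\theta)-h_0|_Q\le\mu$ and $\sigma G\le\varepsilon/[10(\mu+\tau)]$.*
3. *For a slowly evolving family, take $K=n$ and $\xi=\xi_n$, with $n$ large enough that*

$$
3400\,n^{5/2}\Lambda^4e^{\kappa\beta R/2}\,\mu(\mu+\tau)\,\xi_n\le\varepsilon . \tag{7}
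$$

*Then the hypotheses of Lemma 2 hold for all templates, and those of part 2 hold throughout $\mathcal B(\beta,\mu)$. In particular,*

$$
m=2n+1=O\Big(1+\beta+\ln\frac{\mu+\tau}{\varepsilon}\Big) \tag{8}
$$

*nodes suffice, with an implied constant depending only on $(R,\kappa,\Lambda)$.*

*Proof.* Since $L$ is quadratic,

$$
L(u)-L(P)=\langle r_0|Te\rangle-\langle T(P-1)|Te\rangle-\tfrac12|Te|_Q^2 .
$$

Equation (3) and Lemma 2 give

$$
|\ell-L(P)|\le\sigma\tau G+\sigma yG+\tfrac12\sigma^2G^2 . \tag{9}
$$

Now use

$$
\sigma\tau G\le\frac\varepsilon4+\frac{\sigma^2\tau^2G^2}{\varepsilon},\qquad \sigma yG\le\frac{\eta y^2}2+\frac{\sigma^2G^2}{2\eta}.
$$

The right side of (9) is therefore at most the amount subtracted from $L(P)$ in (6), so

$$
0\le\ell-\ell_{\rm s}\le\varepsilon/2+\eta y^2+\lambda G^2 . \tag{10}
$$

This proves part 1.

In part 2 we have $y\le\mu+\sigma G\le2\mu$, so $\eta y^2\le\varepsilon/4$. Also $\lambda\le17\sigma^2(\mu+\tau)^2/\varepsilon$, so $\lambda G^2\le0.17\,\varepsilon$. Equation (10) gives the claim.

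For part 3, condition (7) implies $\xi_n\le1/16$. On the bulk, (3) gives $|h-h_0|_Q\le\mu$, and Appendix A shows that

$$
\sigma G\le340\,n^{5/2}\Lambda^4e^{\kappa\beta R/2}\,\mu\,\xi_n . \tag{11}
$$

With (7), this is the condition of part 2. Since $\xi_n$ decays like $R^{-n}$, (8) follows. ∎

### 3.4 Summary

1. Choose the reference, compute $\sigma$ and $\nu$, and choose $n$ from (7).
2. Apply $T$ to the $2(n+1)$ real basis elements of the complex polynomials of degree at most $n$. Store their inner products with one another and with $r_0$.
3. For each template, evaluate $u$ and $\dot u$ at the $m$ nodes, obtain $P$ by a cosine transform, and return (6).

Only the first two steps use the full data. The right side of (10) is computed from the samples, so each call also returns its own error bound.

## 4 Posterior analysis

### 4.1 Closeness of distributions

Let $p_{\rm s}$ and $Z_{\rm s}$ be the posterior and evidence defined by $\ell_{\rm s}$. Write $\mathrm{TV}$ for total variation distance.

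**Corollary 4.** *Under (7), for every prior and every data set,*

$$
e^{-\varepsilon}p(\mathcal B)\,Z\le Z_{\rm s}\le Z,\qquad \mathrm{TV}(p,p_{\rm s})\le\varepsilon+1-p(\mathcal B),\qquad D_{\rm KL}(p_{\rm s}\|p)\le\varepsilon-\ln p(\mathcal B).
$$

*Proof.* Integrate $e^{\ell_{\rm s}}\le e^\ell$ over the prior, and $e^{\ell_{\rm s}}\ge e^{\ell-\varepsilon}$ over $\mathcal B$. This gives the evidence bounds. Moreover $dp_{\rm s}/dp\le Z/Z_{\rm s}$ everywhere. Hence the KL divergence is at most $\ln(Z/Z_{\rm s})$, and the total variation is at most $1-Z_{\rm s}/Z$. ∎

These bounds concern the joint posterior, so they also control every marginal, the quantities compared in Ref. [1].

### 4.2 Simulated studies

For real data, $p(\mathcal B)$ depends on the quality of the reference. In the simulated setting of Ref. [1], it can be bounded in advance.

Draw $\theta_0$ from the prior, inject it in Gaussian noise, and use it as the reference. The mean of $-\ln Z$ is then the mean information gain. Given $0<\delta\le1/2$, choose $J\ge0$ with $\Pr(-\ln Z>J)\le\delta$.

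Take a single channel on the uniform grid $x_i=-1+(2i-1)/N$. Suppose that, for some $\gamma\ge1$ and every reference,

$$
Q\succeq\frac{\|Q\|_{\rm op}}{\gamma}I,\qquad |H_i|^2\ge\frac{1}{\gamma N}\sum_k|H_k|^2,\qquad \big|\sin\arg(H_{i+1}/H_i)\big|\ge\frac1\gamma . \tag{12}
$$

Thus the noise spectrum and the amplitude have bounded dynamic range, and the signal frequency avoids zero and the Nyquist frequency.

**Theorem 5.** *Let the family be slowly evolving about every reference and satisfy (12). There is a constant $C=C(R,\kappa,\Lambda,\gamma)$ with the following property. Suppose $N\ge C$, and $\max_{[-1,1]}|\chi'|\le N/C$ for all templates. Choose $n$ by (7) with*

$$
\beta=1,\qquad \mu=C\sqrt{8\,[J+\ln(1/\delta)]},\qquad \tau=4/\sqrt\delta .
$$

*Then $m=O\big(\ln[(J+2)/(\varepsilon\delta)]\big)$ and*

$$
\mathbb E\big[\mathrm{TV}(p,p_{\rm s})\,\mathbf 1\{\rho\ge\mu\}\big]\le\varepsilon+4\delta .
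$$

The proof is in Appendix C. The bound on $\chi'$ allows frequency offsets up to a fixed fraction of the Nyquist frequency, that is, dephasings proportional to $N$. The prior enters $m$ only through the logarithm of the information gain.

### 4.3 Optimal downsampling rate

For lower bounds it suffices to consider one detector configuration. Take zero noise, $Q=I$, and two channels on the uniform grid above, with references $\rho N^{-1/2}e^{i\Phi_i}$ and $-i\rho N^{-1/2}e^{i\Phi_i}$, where $\rho\ge1$. Then $\sigma=\sqrt2\rho$. A template $u=e^{i\psi}$ has

$$
\ell=-\frac{\rho^2}{N}\sum_i[1-\cos\psi(x_i)] . \tag{13}
$$

**Theorem 6.** *Let $N\ge4(m+1)$. Consider any deterministic algorithm that sees a template only through its value and derivative at $m$ times, which it may choose adaptively. There are two templates in $\mathcal B(1,1)$, slowly evolving with constants $(R,3,1)$, that it cannot distinguish and whose log-likelihoods differ by at least*

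$$
\frac{10^{-4}}{(2m+1)(16R)^{2m}} .
$$

Appendix D gives the proof. Accuracy $\varepsilon$ over the slowly evolving class therefore needs $m=\Omega(\ln 1/\varepsilon)$, which matches (8).

The same order is needed for the posterior. If the prior is uniform on these two templates, the approximate posterior is uniform too. Its total variation error is then $\tfrac12\tanh(|\Delta\ell|/2)$, where $\Delta\ell$ is the difference of their log-likelihoods.

A standard aliasing argument shows why reweighted values alone cannot give Theorem 3. Consider a scheme with $m$ fixed nodes $\hat x_j$ and total weight $W$, in the sense that its log-likelihood is at least $-\tfrac W2\max_j|u(\hat x_j)-1|^2$. Put $q=\lceil2\pi\sqrt W/\rho\rceil$. Let the prior include $u=e^{2\pi ikx}$ for all integers $1\le k\le V$, where $V<N/2$.

If $q^m\le V$, Dirichlet's approximation theorem gives such a $k$ with every $k\hat x_j$ within $1/q$ of an integer. The scheme then returns at least $-\rho^2/2$, whereas (13) gives $-\rho^2$. When $W$ is of order $\rho^2$, avoiding this overestimate requires $m=\Omega(\ln V)$. The count (8) does not depend on $V$.

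## 5 Cost and further remarks

### 5.1 Evaluation cost

Each call uses $m$ waveform evaluations with derivatives and $O(m^2)$ arithmetic operations. The one-off preparation uses $O(n)$ applications of $Q$ and $O(n^2N)$ further operations.

As an explicit case, let $u=a\,e^{i\psi}$ with constant $a>0$ and cubic dephasing $\psi=\sum_{k=0}^3\psi_k\cos ks$. Then $K=3$, $\xi=0$ and $\Lambda=1$. Take

$$
\sigma=12,\qquad \tau=10,\qquad \mu=36,\qquad \varepsilon=0.01,\qquad n=50,\qquad m=54 .
$$

This $\sigma$ corresponds to an SNR near 8.5 in white noise.

Suppose $a\le2$ and $|\psi_1|+|\psi_2|+|\psi_3|\le2$, so that $|h-h_0|_Q\le36$. In the strip $|\operatorname{Im}s|\le1$ we have $|u|\le2e^{2\sinh3}$. The cosine coefficients of $u$ therefore satisfy $|u_k|\le4e^{2\sinh3-k}$, which gives

$$
\sum_{k>50}|u_k|\le t:=2.3\times10^{-13},\qquad \sum_{k>50}k|u_k|\le52\,t .
$$

As in Appendix A, $\|e\|_m\le t$ and $\|\dot e\|_m\le102\,t$. Equation (5) then gives $\sigma G<10^{-5}$, below the threshold $0.01/460$ of Theorem 3.

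Thus **54 nodes** give log-likelihood accuracy $0.01$ on this set and a valid lower bound for every other cubic dephasing, at any data length. For scale, the timings of Ref. [1] use $362\times15=5430$ waveform evaluations per call. That waveform family is richer, so this is not a like-for-like benchmark.

### 5.2 Discussion

*Several modes.* With several references $\theta_r$, use $\max_r[\ell^{(r)}_{\rm s}+\ell(\theta_r)]$. A maximum of lower bounds is a lower bound, so Corollary 4 holds with $\mathcal B$ replaced by the union of the bulks. All references use the same nodes, so no extra template evaluations are needed.

*Several components.* Let $h=\sum_aT_au_a$, where each $u_a$ is zero or satisfies our hypotheses, and the reference has constant components $u_a^0$. Replace $u-1$ by $u-u^0$. Replace $\|\cdot\|_*$, $G$, $\sigma$ and $\nu$ by their root sums of squares over $a$, and require $\|\dot\chi_a\|\le\beta$ for each $a$ in the bulk. Equation (3) follows by Cauchy–Schwarz, while Lemma 2 and (11) follow by summing squares. Theorem 3 therefore holds with the same $n$. This covers harmonics, overlapping sources, and antenna patterns that are linear combinations of fixed functions of time.

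*Scope.* Outside the bulk, $\ell_{\rm s}$ may be far below $\ell$. The method does not find true modes for which no reference has been supplied. A hard cut on the sampled frequency offset would also exclude aliases, but it would give neither an inner product nor the template-by-template bound (10). We assume a known covariance and no merger within the observation.

*Constants.* Proposition 1 does not give a numerical value of $\kappa$. When $\chi$ ranges over a fixed finite-dimensional space, $\kappa$ and $\xi$ are suprema of norms of linear functionals and can be computed directly. Condition (7) is conservative, and (10) reports the bound actually attained.

*Precision.* The results assume exact arithmetic. In the example, $G$ amplifies errors in the samples by about $3\times10^6$, so phase differences must be formed directly or in extended precision. If a quadratic form is not required, (15) and (16) below give a less sensitive bound on $\|e\|_*$, which can replace $G$ in (9).

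## Appendix A: Bounding the error by the defect

The nodes integrate $\cos ks$ exactly for $0\le k<2m$. Hence $\|f\|_m=\|f\|$ for every cosine polynomial and every sine polynomial of degree at most $m-1$.

Write $U=\|u\|_\infty$ and $w=\|\dot\chi\|$. Since $P$ is an orthogonal projection of $u$ in $\|\cdot\|_m$,

$$
\|P\|=\|P\|_m\le U,\qquad \|\dot P\|=\|\dot P\|_m\le nU,\qquad \|P\|_\infty\le\sqrt{2n+1}\,U .
$$

Comparing $\dot\chi$ with $g$ in both norms gives $\big|\|\dot\chi\|_m-w\big|\le2\xi w\le w/8$. Since $\dot u=\dot\chi u$ and $U/\Lambda\le|u|\le U$,

$$
\frac{7Uw}{8\Lambda}\le\|\dot u\|_m\le\frac{9Uw}{8}. \tag{14}
$$

**Proof of Lemma 2 when $w\ge4n\Lambda$.** The polynomial cannot follow the derivative of $u$. Indeed, $nU\le Uw/4\Lambda$, so

$$
\|\dot e\|_m\ge\|\dot u\|_m-nU\ge\frac{5Uw}{8\Lambda}.
$$

Using $w\ge4n$,

$$
\|e\|_*\le(1+\sqrt{2n+1})\,U+Uw+nU\le2Uw\le\tfrac{16}5\Lambda\|\dot e\|_m\le G .
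$$

**Proof of Lemma 2 when $w<4n\Lambda$.** Consider the residual of $P$ in the equation $\dot u=\dot\chi u$:

$$
r=\dot P-\dot\chi P=\dot\chi e-\dot e .
$$

The function $\dot P-gP$ is a sine polynomial of degree at most $n+K=m-1$. It differs from $r$ by at most $\xi wU$ in either norm. By exactness and (14),

$$
\|r\|\le\|r\|_m+2\xi wU\le\|r\|_m+3\xi\Lambda\|\dot u\|_m . \tag{15}
$$

Next, $d(e/u)/ds=-r/u$. Integrate this from the node at which $|e|$ is smallest, and use the amplitude bound. Together with $\dot e=\dot\chi e-r$, this gives

$$
\|e\|_\infty\le\Lambda\big(\|e\|_m+\pi\|r\|\big),\qquad \|\dot e\|\le w\|e\|_\infty+\|r\| . \tag{16}
$$

Equations (15) and (16) hold for every $w$, and $w\le\tfrac87\|\dot\chi\|_m$ is bounded by the samples.

Now use $w<4n\Lambda$ and $\max_j|e(\hat s_j)|\le\sqrt m\,\|e\|_m$. These give

$$
\|r\|_m\le\|\dot e\|_m+\tfrac92\,n\Lambda\sqrt m\,\|e\|_m ,
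$$

and so

$$
\|r\|+\|e\|_m\le D:=\|\dot e\|_m+6n\Lambda\sqrt m\,\|e\|_m+3\xi\Lambda\|\dot u\|_m .
$$

By (16),

$$
\|e\|_*\le[(1+w)\pi\Lambda+1]\,D\le(5\pi+1)\,n\Lambda^2D .
$$

Apply Cauchy–Schwarz to the three terms of $D$. Since $\sqrt3\,(5\pi+1)<30$, we obtain $\|e\|_*\le G$. ∎

**Proof of (11).** Every point of $\mathcal E_R$ lies within $R/2$ of $[-1,1]$. On the bulk, (1) therefore gives $|u'|\le\kappa wUe^{\kappa\beta R/2}$ in $\mathcal E_R$.

Truncate the Chebyshev series of $u'$ at degree $n-1$, and integrate from $x=0$. This produces a polynomial of degree at most $n$ whose difference $f$ from $u$ satisfies

$$
\|f\|_\infty,\ \|\dot f\|_\infty\le\delta_n:=\xi_n\,wU\,e^{\kappa\beta R/2}.
$$

The fit reproduces this polynomial, so $e$ equals $f$ minus the least-squares fit to $f$. Hence

$$
\|e\|_m\le\delta_n,\qquad \|\dot e\|_m\le(n+1)\delta_n .
$$

By (14), $\xi_n\|\dot u\|_m\le9\delta_n/8$. Since $m\le3n$, the bracket in (5) is at most $124\,n^3\Lambda^2\delta_n^2$. Thus $G\le340\,n^{5/2}\Lambda^3\delta_n$. Finally, $wU\le\Lambda\|\dot u\|\le\Lambda\mu/\sigma$ on the bulk, which gives (11). ∎

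## Appendix B: Analytic waveform families

We prove Proposition 1 by the method of Ref. [13]. It uses two standard facts [14].

- The ring of germs of holomorphic functions at a point is Noetherian.
- Cartan's bounded division theorem. Let $g_1,\dots,g_p$ be holomorphic near a point. There are arbitrarily small neighbourhoods $V$ of that point, with constants $C_V$, having the following property. Every bounded holomorphic $g$ on $V$ whose germ lies in the ideal $(g_1,\dots,g_p)$ can be written on $V$ as $\sum_j\phi_jg_j$, with $\sup_V|\phi_j|\le C_V\sup_V|g|$.

The desired inequality is homogeneous in the pair of coefficient vectors $(c,c^0)$ of the template and reference. We may therefore normalise this pair to the unit sphere. Then $\chi'(x)=F(x,v)$, where $v=(c,c^0,\zeta,\zeta^0)$ ranges over a compact set $\Omega$.

For some $R'>R$ and some neighbourhood $\Omega'$ of $\Omega$, the function $F$ is bounded and holomorphic on $\mathcal E_{R'}\times\Omega'$. Expand

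$$
\sin s\;F(\cos s,v)=\sum_{k\ge1}a_k(v)\sin ks .
$$

The $a_k$ are holomorphic on $\Omega'$. Shifting the contour gives $|a_k|\le MR'^{-k}$ there, for some constant $M$. Parseval's identity gives $|a_k|\le\sqrt2\,\|\dot\chi\|$.

At any point of $\Omega$, the ideal generated by the germs of all the $a_k$ is generated by finitely many of them, say $a_1,\dots,a_p$. Bounded division then gives, on a neighbourhood of that point and for every $k$,

$$
|a_k(v)|\le C_VMR'^{-k}\sum_{j\le p}|a_j(v)|\le C'R'^{-k}\|\dot\chi\| .
$$

For $\cos s\in\mathcal E_R$ we have $|\sin ks/\sin s|\le kR^{k-1}$. Summing over $k$ bounds $\sup_{\mathcal E_R}|\chi'|$ by a constant times $\|\dot\chi\|$ on this neighbourhood. Finitely many such neighbourhoods cover $\Omega$. ∎

## Appendix C: Posterior mass of the bulk

We prove Theorem 5. Put $\mu_0^2=8[J+\ln(1/\delta)]$, so that $\mu=C\mu_0$. The constants $c_1$ and $c_2$ below are positive and depend only on $(R,\kappa,\Lambda,\gamma)$.

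**Step 1: posterior draws are close in the noise metric.** We use a threshold on the information density, as in channel coding [15]. Let $\theta_1$ be a posterior draw. Write $\varphi_0$ and $\varphi_1$ for the densities of the data given $\theta_0$ and $\theta_1$, and $\bar\varphi$ for their prior average.

Relative to $\Pi\otimes\Pi$ and Lebesgue measure, $(\theta_0,\theta_1,d)$ has density $\varphi_0\varphi_1/\bar\varphi$, which is symmetric in the two parameters. Since $\varphi_0/\bar\varphi=1/Z$, each of the events $\varphi_0>e^J\bar\varphi$ and $\varphi_1>e^J\bar\varphi$ has probability at most $\delta$.

Outside these events the joint density is at most $e^J\sqrt{\varphi_0\varphi_1}$. For Gaussian noise, $\sqrt{\varphi_0\varphi_1}$ integrates over $d$ to $\exp(-|h(\theta_1)-h_0|_Q^2/8)$. Therefore

$$
\Pr\big(|h(\theta_1)-h_0|_Q>\mu_0\big)\le2\delta+e^{J-\mu_0^2/8}=3\delta . \tag{17}
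$$

**Step 2: dephasing is visible on the full grid.** Let $f=u-1$, $U=\|u\|_\infty$ and $b=\max_{[-1,1]}|\chi'|\ge\|\dot\chi\|$. Write $[f]$ for the root mean square of $f$ over the data grid. We claim that

$$
[f]\ge c_1U\min(1,b). \tag{18}
$$

Assume $b>0$, and let the maximum be attained at $x_*$. By (1) and Cauchy's estimate, $|\chi''|$ is bounded on $[-1,1]$ by a constant times $b$. So $|\chi'-\chi'(x_*)|\le b/2$ on an interval $I$ whose length $l\le1$ depends only on $R$ and $\kappa$.

For large $C$, the number $\Delta_0=\min(l/3,1/b)$ is at least the grid spacing $2/N$. Choose a multiple $\Delta$ of that spacing in $[\Delta_0/2,\Delta_0]$.

If $x$ and $x+\Delta$ lie in $I$, then $z=\chi(x+\Delta)-\chi(x)$ satisfies $b\Delta/2\le|z|\le1$. Since $|e^z-1|\ge|z|/4$ for $|z|\le1$,

$$
|f(x+\Delta)-f(x)|\ge\frac{Ul}{48\Lambda}\min(1,b).
$$

For large $C$, at least $lN/6$ grid points $x$ qualify. The sum of these squared differences is at most $4N[f]^2$, which proves (18).

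**Step 3: one real channel suffices.** Put $a_i=H_i/|H_i|$, $f_i=f(x_i)$ and $v_i=\operatorname{Re}(a_if_i)$. Let $i'=i+1$, except that $N'=N-1$. The last condition in (12) gives

$$
\frac{|f_i|^2}{2\gamma^2}\le v_i^2+[\operatorname{Re}(a_{i'}f_i)]^2\le v_i^2+2v_{i'}^2+8\Big(\frac{Ub}{N}\Big)^2 .
$$

Averaging over $i$ yields $[f]^2/2\gamma^2\le5[v]^2+8(Ub/N)^2$.

The hypotheses give $b/N\le\min(1,b)/C$. By (18), the last term is then at most $[f]^2/4\gamma^2$ for large $C$. The first two conditions in (12) now imply

$$
|h-h_0|_Q\ge\sigma[v]/\gamma\ge c_2\,\sigma[f].
$$

**Step 4: conclusion.** Suppose $\rho\ge C\mu_0$ and $|h-h_0|_Q\le\mu_0$. Since $\sigma\ge\rho$, for large $C$ we have

$$
[f]\le\frac{\mu_0}{c_2\sigma}\le\min\Big(\frac12,\frac{c_1}4\Big).
$$

Then $U\ge1/2$, and (18) forces $b\le1/2$ and $Ub\le[f]/c_1$. Moreover $\|f\|_\infty\le[f]+2Ub$ and $\|\dot f\|\le Ub$. For large $C$ it follows that

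$$
\sigma\|f\|_*\le(1+3/c_1)\,\mu_0/c_2\le C\mu_0 ,
$$

so the template lies in $\mathcal B(1,\mu)$.

By (17), $\mathbb E[(1-p(\mathcal B))\,\mathbf 1\{\rho\ge\mu\}]\le3\delta$. By (4), $\tau$ fails to bound $\nu/\sigma$ with probability at most $\delta$. Corollary 4 gives the error bound, and (8) gives the number of nodes. ∎

## Appendix D: The lower bound

We prove Theorem 6. Put $c=2/(5\sigma)$ and run the algorithm on $u=e^{icx}$. Let $\omega$ be the monic polynomial of degree $m$ vanishing at the points it queries. Define

$$
\psi_\pm=cx\,(1\pm t\omega^2),\qquad t=\frac1{4(2m+1)(2R)^{2m}} .
$$

The templates $u_\pm=e^{i\psi_\pm}$ have the same values and derivatives as $e^{icx}$ at all these points. The algorithm therefore makes the same queries and returns the same answer on both.

Each linear factor of $x\omega^2$ has modulus at most $2R$ in $\mathcal E_R$, so $|\psi_\pm'-c|\le c/4$ there. Hence

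$$
\frac{3c}{4\sqrt2}\le\|\dot\psi_\pm\|\le\frac{5c}4,\qquad \sup_{\mathcal E_R}|\psi'_\pm|\le\frac{5c}4,\qquad \sigma\|u_\pm-1\|_*\le\frac{5c\sigma}2=1 .
$$

Both templates satisfy (1) with constants $(R,3,1)$ and lie in $\mathcal B(1,1)$.

On $[-1,1]$,

$$
\cos\psi_--\cos\psi_+=2\sin(cx)\sin(ct\,x\omega^2)\ge\frac8{\pi^2}\,c^2t\,(x\omega)^2 .
$$

We use Pólya's theorem [16]. For a monic polynomial $F$ of degree $D$ with real roots, the real set $\{|F|\le y\}$ has length at most $4(y/2)^{1/D}$. This set has at most $D$ components, since each contains a root.

Take $F=x\omega$, $D=m+1$ and $y=8^{-D}$. The set then has length at most $1/2$, so it contains at most $N/4+D\le N/2$ grid points. The grid average of $(x\omega)^2$ is therefore at least $\tfrac12\,64^{-(m+1)}$.

Since $\rho^2c^2=2/25$, equation (13) gives

$$
\ell(u_-)-\ell(u_+)\ge\frac8{\pi^2}\cdot\frac2{25}\cdot\frac{t}{2\cdot64^{m+1}}\ge\frac{10^{-4}}{(2m+1)(16R)^{2m}} .\qquad ∎
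$$
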